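\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\vph}{\varphi}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ext}{\mathit{ext}}
\newcommand{\Cn}{\mathit{Cn}}
\newcommand{\At}{\mathit{At}}
\newcommand{\Thy}{\mathit{Th}}
\newcommand{\Mod}{\mathit{Mod}}
\newcommand{\Dec}{\mathit{Dec}}
\newcommand{\cwa}{D^{\mathit{CWA}^P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newenvironment{proof}{\par\noindent Proof: }{\hfill$\Box$\par\medskip}

\title{Exact Representation Theorems for Default Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
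A default theory specifies a family of theories, its extensions. Marek, Treur
and Truszczy\'nski determined the families specified by finitely many defaults
and asked what happens for infinitely many. We prove that a family is
representable by a default theory if and only if it satisfies a finitary form
of non-inclusion and is a $G_\delta$ set. From this we determine exactly which
sets of extensions can be eliminated, and we show that representability of
countable families is $\boldsymbol{\Pi}^1_1$-complete. We give an intrinsic
characterization for normal default theories and deduce that a consistent
objective part can always be removed. Finally, if additional atoms are allowed,
the families of consistent theories obtained are exactly the analytic ones, and
the Closed World Assumption yields all the nonempty ones.
\end{abstract}

\section{Introduction}

This paper concerns the expressive power of Reiter's default logic \cite{re80}
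over a denumerable propositional language. A default theory $\Delta$ has a
family of extensions, $\ext(\Delta)$, and a family of theories is called
\emph{representable} if it arises in this way. We want to recognize the
representable families by properties of the families themselves.

Every representable family is an antichain under inclusion \cite{re80}. Marek,
Treur and Truszczy\'nski \cite{mtt} proved that finitely many defaults
represent exactly the finite antichains whose members are finitely generated
over their intersection. They exhibited countable antichains that are not
representable, and left the case of infinitely many defaults open. If a default
may have infinitely many justifications, all antichains become representable
\cite{emtt}. For Reiter's defaults, the closest later work is due to Su
\cite{su1,su2}. He gave necessary conditions and sufficient conditions for
representability, and proved that deleting countably many members of a
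representable family leaves a representable family. The abstract of \cite{su1}
also announces a full characterization; we return to this below.

Our main result, Theorem~\ref{main}, says that a family is representable if and
only if it is \emph{finitely separated} and $G_\delta$. The first condition
means that, within the family, the presence of a formula in a theory is always
forced by the absence of finitely many formulas. The second means that the
family is a countable intersection of open sets in the product topology.
Neither condition refers to defaults or to a fixpoint operator.

For countable families the theorem becomes a combinatorial test. We prove that
the logical complexity of this test cannot be lowered. The theorem also shows
that a set of extensions can be eliminated if and only if it is a countable
union of relatively closed sets. This extends the elimination theorems of
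\cite{mtt} and \cite{su2} to their exact limit.

The families representable by normal default theories are described in
\cite{mtt} through maximal consistent subsets of an auxiliary set of formulas.
We give a description that needs no auxiliary set. Its proof shows that every
normal default theory $(D,W)$ with $W$ consistent has the same extensions as a
normal default theory $(D',\emptyset)$. This answers the second question left
open in \cite{mtt}.

We then allow additional atoms, which are forgotten once the extensions have
been computed. The families of consistent theories obtained in this way are
exactly the analytic ones. It follows that the reduction of normal default
theories to the Closed World Assumption in \cite{mtt} extends to every default
theory that has an extension.

Several ingredients come from earlier work. The necessity half of
Theorem~\ref{main} is a direct use of the finite supports of proofs studied by
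Marek, Nerode and Remmel \cite{mnr1,mnr2}, who also related extensions to paths
through trees. Ferry \cite{fe95} characterized the classes of stable models of
logic programs topologically, and the idea of seeking such a characterization
is his. In default logic one must also control the extensions created by
closing the consequents under propositional consequence. We have not been able
to consult the full texts of \cite{fe95,su1,su2}, and so cannot compare their
conditions with ours clause by clause. In particular, finite separation may
coincide with one of Su's necessary conditions. We claim priority neither for
that condition nor for the mere existence of a characterization. What is new,
to our knowledge, is that the $G_\delta$ property is all that must be added to
finite separation, together with Theorems~\ref{countable}, \ref{complete},
\ref{elim}, \ref{normal} and~\ref{semi}.

\section{Preliminaries}

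We use the setting of \cite{mtt}, whose results are cited by their numbers in
the arXiv version. The propositional language $\cL$ has a denumerable set of
atoms $\At$. A \emph{theory} is a subset of $\cL$ closed under the consequence
operator $\Cn$, and $\Thy$ is the set of all theories.

A \emph{default} $\frac{\alpha\,:\,\Gamma}{\beta}$ has a prerequisite
$\alpha\in\cL$, a finite (possibly empty) set of justifications
$\Gamma\subseteq\cL$, and a consequent $\beta\in\cL$. The prerequisite $\top$
is not written. The default is \emph{$S$-applicable}, for a theory $S$, if
$\neg\gamma\notin S$ for all $\gamma\in\Gamma$. It is \emph{generating} for $S$
if, in addition, $\alpha\in S$. It is \emph{normal} if $\Gamma=\{\beta\}$.

A \emph{default theory} $(D,W)$ consists of a set $D$ of defaults and a set $W$
of formulas, its \emph{objective part}. It is normal if all its defaults are.
Let $D_S$ be the set of rules $\alpha/\beta$ obtained from the $S$-applicable
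defaults in $D$, and let $\Cn^{D_S}(W)$ be the least theory that contains $W$
and is closed under these rules. A theory $S$ is an \emph{extension} of $(D,W)$
if $S=\Cn^{D_S}(W)$. Two default theories are \emph{equivalent} if they have
the same extensions.

For $\Psi\subseteq\cL$ put
$N(\Psi)=\{\frac{\ :\,\psi}{\psi}\colon\psi\in\Psi\}$. We use the following
known facts.
\begin{description}
\item[(P1)] An extension $S$ of $(D,W)$ is the set of consequences of $W$ and
of the consequents of the defaults in $D$ that are generating for $S$
\cite{re80,mt93}.
\item[(P2)] If $S\subseteq S'$ are extensions of the same default theory, then
$S=S'$ \cite{re80,mt93}.
\item[(P3)] A normal default theory $(D,W)$ has an extension. If $W$ is
consistent, so are all its extensions \cite{re80}.
\item[(P4)] If $W$ is consistent, the extensions of $(N(\Psi),W)$ are the
theories $\Cn(W\cup\Phi)$, where $\Phi$ is maximal among the subsets of $\Psi$
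consistent with $W$ \cite[Theorem 5.1]{mtt}.
\item[(P5)] Every normal default theory is equivalent to one of the form
$(N(\Psi),W)$ \cite[Theorem 3.1]{mtt}.
\end{description}

For finite $A,B\subseteq\cL$ let
\[
[A;B]=\{S\in\Thy\colon A\subseteq S,\ B\cap S=\emptyset\}.
\]
These sets are clopen and form a countable base of the topology that $\Thy$
inherits from $2^{\cL}$. Since $\Thy$ is closed in $2^{\cL}$, it is compact and
metrizable. Write $\neg B=\{\neg\beta\colon\beta\in B\}$. A default with
prerequisite $\bigwedge A$ and set of justifications $\neg B$ is generating for
$S$ exactly when $S\in[A;B]$. The space $2^{\At}$ of valuations also carries
the product topology.

A set is $G_\delta$ if it is a countable intersection of open sets, and
$F_\sigma$ if its complement is $G_\delta$. A subset of a Polish (separable,
completely metrizable) space is \emph{analytic} if it is empty or a continuous
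image of $\omega^\omega$, and it is $\boldsymbol{\Pi}^1_1$ if its complement is
analytic. The following facts about Polish spaces can be found in \cite{ke95}.
Closed sets are $G_\delta$, and the $G_\delta$ sets are closed under finite
unions and countable intersections. A $G_\delta$ subspace is Polish. A nonempty
countable Polish space has an isolated point, by the Baire category theorem,
and an uncountable one has cardinality continuum. Continuous images of Polish
spaces are analytic.

For sequences, $s\sqsubseteq t$ means that $s$ is a finite initial segment of
$t$, possibly equal to $t$.

\begin{definition}\rm
A family $\cT\subseteq\Thy$ is \emph{finitely separated} if for every $T\in\cT$
and every $\vph\in T$ there is a finite set $F\subseteq\cL$, disjoint from $T$,
such that every member of $\cT$ disjoint from $F$ contains $\vph$.
\end{definition}

If $F$ were allowed to be infinite, this would say just that $\cT$ is an
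antichain. Subfamilies of a finitely separated family are finitely separated.
So is every family of complete consistent theories, as one sees by taking
$F=\{\neg\vph\}$.

\section{Arbitrary default theories}

We first show that in a finitely separated family, negative information
suffices to locate a theory as precisely as we wish.

\begin{lemma}\label{local}
Let $\cT$ be finitely separated, and let $\cC$ be its closure in $\Thy$. If
$T\in\cT$ and $O$ is an open set containing $T$, then there is a finite
$F\subseteq\cL$ such that $T\in\cC\cap[\emptyset;F]\subseteq O$.
\end{lemma}
\begin{proof}
Choose $A$ and $B$ with $T\in[A;B]\subseteq O$. For each $\alpha\in A$, let
$F_\alpha$ be given by finite separation for $T$ and $\alpha$. Put
$F=B\cup\bigcup_{\alpha\in A}F_\alpha$. Then $T\in[\emptyset;F]$, and the set
$[\emptyset;F]\setminus[A;B]$ is disjoint from $\cT$. This set is open, so it
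is disjoint from $\cC$ as well.
\end{proof}

We can now prove the main result. The idea of the construction is to attach the
$n$th open set of a $G_\delta$ presentation to the $n$th formula of the
language. An extension generated by infinitely many consequents then lies in
all the open sets. An extension generated by finitely many turns out to be
included in a member of the family, and (P2) applies.

\begin{theorem}\label{main}
For every family $\cT\subseteq\Thy$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\cT$ is representable by a default theory;
\item[(ii)] $\cT$ is finitely separated and is a $G_\delta$ subset of $\Thy$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume that $\cT=\ext(D,W)$. For $\vph\in\cL$ let
\[
U_\vph=\{S\in\Thy\colon\vph\in\Cn^{D_S}(W)\}.
\]
Suppose that $S\in U_\vph$. A derivation of $\vph$ uses the rules of finitely
many $S$-applicable defaults. Let $F$ be the finite set of the negations of
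their justifications. Then $F$ is disjoint from $S$, and the same defaults are
applicable with respect to every theory disjoint from $F$. Hence
\begin{equation}\label{support}
S\in[\emptyset;F]\subseteq U_\vph .
\end{equation}
A member of $\cT$ lies in $U_\vph$ if and only if it contains $\vph$, so
(\ref{support}) shows that $\cT$ is finitely separated. It also shows that
$U_\vph$ is open. By the definition of an extension,
\[
\cT=\bigcap_{\vph\in\cL}\Big(\big([\{\vph\};\emptyset]\cap U_\vph\big)\cup
\big([\emptyset;\{\vph\}]\setminus U_\vph\big)\Big).
\]
Each term is the union of an open set and a closed set. Thus $\cT$ is
$G_\delta$.

Now assume (ii). The empty family is represented by
$(\{\frac{\ :\,p}{\neg p}\},\emptyset)$, where $p$ is an atom, so let
$\cT\neq\emptyset$. Write $\cT=\bigcap_n O_n$, where
$O_0\supseteq O_1\supseteq\cdots$ are open. Let $\cC$ be the closure of $\cT$,
and let $\vph_0,\vph_1,\ldots$ enumerate $\cL$. With $A$, $B$ and $F$ ranging
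over the finite subsets of $\cL$, define
\begin{align*}
D_0&=\left\{\frac{\bigwedge A\,:\,\neg B}{\bot}\colon\
      [A;B]\cap\cT=\emptyset\right\},\\
D_1&=\left\{\frac{\ :\,\neg F}{\vph_n}\colon\ n\in\omega,\
      \cC\cap[\emptyset;F]\subseteq[\{\vph_n\};\emptyset]\cap O_n\right\}.
\end{align*}
We show that $\ext(D,\emptyset)=\cT$ for $D=D_0\cup D_1$. An open set disjoint
from $\cT$ is disjoint from $\cC$. Hence no default in $D_0$ is generating for
a member of $\cC$.

Let $T\in\cT$. If a default $\frac{\ :\,\neg F}{\vph_n}$ in $D_1$ is generating
for $T$, then $T\in\cC\cap[\emptyset;F]$, and so $\vph_n\in T$. Thus $T$ is
closed under the rules in $D_T$, and $\Cn^{D_T}(\emptyset)\subseteq T$.
Conversely, let $\vph_n\in T$. Lemma~\ref{local}, applied to the open set
$[\{\vph_n\};\emptyset]\cap O_n$, provides a $T$-applicable default in $D_1$
with consequent $\vph_n$. Hence $T\subseteq\Cn^{D_T}(\emptyset)$. We have shown
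that every member of $\cT$ is an extension.

Next, let $S$ be any extension of $(D,\emptyset)$. If $S=\cL$, then $S$
includes a member of $\cT$, and by (P2) it equals that member. So suppose that
$S$ is consistent. Then $S\in\cC$, since otherwise $S$ would lie in a set
$[A;B]$ disjoint from $\cT$, and the corresponding default in $D_0$ would put
$\bot$ into $S$. Consequently, all defaults generating for $S$ belong to $D_1$.

Let $I$ be the set of those $n$ for which there is a finite set $F_n$ with
\begin{equation}\label{witness}
S\in\cC\cap[\emptyset;F_n]\subseteq[\{\vph_n\};\emptyset]\cap O_n .
\end{equation}
By (P1), $S=\Cn(\{\vph_n\colon n\in I\})$. There are two cases.

If $I$ is infinite, then $S\in O_n$ for infinitely many $n$. The sets $O_n$
decrease, so $S\in\cT$.

If $I$ is finite, put $F=\bigcup_{n\in I}F_n$. The open set $[\emptyset;F]$
contains the point $S$ of $\cC$, so it contains some $T\in\cT$. By the
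inclusion in (\ref{witness}), $\vph_n\in T$ for every $n\in I$. Hence
$S\subseteq T$. Both theories are extensions, so $S=T$ by (P2), and again
$S\in\cT$.
\end{proof}

Neither condition in (ii) can be dropped, even for countable antichains.

\begin{example}\rm
Let $p_0,p_1,\ldots$ be distinct atoms, and consider the family
$\{\Cn(\{p_i\})\colon i\in\omega\}$ of \cite[Theorem 3.4]{mtt}. Its members
converge to $\Cn(\emptyset)$. So it is a closed set with one point removed, and
hence $G_\delta$. It is not finitely separated: a finite set disjoint from
$\Cn(\{p_0\})$ contains no tautology, and is therefore disjoint from
$\Cn(\{p_m\})$ for all large $m$.
\end{example}

\begin{example}\label{rationals}\rm
Take the complete theories of the valuations that make only finitely many atoms
true. This family is finitely separated. It is countable and has no isolated
point, so it is not $G_\delta$.
\end{example}

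For countable families the topology can be removed from the statement. The
proof uses the classical fact that a countable set is $G_\delta$ exactly when
each of its nonempty subsets has an isolated point. We include the argument.

\begin{theorem}\label{countable}
A countable family $\cT\subseteq\Thy$ is representable if and only if it is
finitely separated and satisfies the following condition:
\begin{description}
\item[(S)] for every nonempty $\cG\subseteq\cT$, some finite set of formulas is
disjoint from exactly one member of $\cG$.
\end{description}
\end{theorem}
\begin{proof}
Let $\cT$ be countable and finitely separated. By Lemma~\ref{local}, (S) holds
if and only if every nonempty subfamily of $\cT$ has an isolated point. By
Theorem~\ref{main}, it suffices to prove that this happens exactly when $\cT$
is $G_\delta$.

Let $\cT$ be $G_\delta$ and let $\cG\subseteq\cT$ be nonempty. The closure of
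$\cG$ in $\cT$ is a nonempty countable Polish space, so it has an isolated
point. This point belongs to $\cG$ and is isolated in $\cG$.

Conversely, suppose that every nonempty subfamily has an isolated point. Let
$U$ be the union of the basic sets $V$ for which $V\cap\cT$ is $G_\delta$. The
set $U\setminus\cT$ is the countable union of the corresponding $F_\sigma$ sets
$V\setminus\cT$. Hence $U\cap\cT$ is $G_\delta$. If $\cT\setminus U$ is
nonempty, there are a theory $T$ and a basic set $V$ with
$V\cap(\cT\setminus U)=\{T\}$. Then $V\cap\cT=(V\cap U\cap\cT)\cup\{T\}$ is
$G_\delta$, so $T\in U$, a contradiction. Thus $\cT=U\cap\cT$ is $G_\delta$.
\end{proof}

In particular, we can treat the families of \cite[Theorem 3.2]{mtt} without
assuming that they are finite.

\begin{corollary}
Suppose that every member of $\cT$ is finitely generated over $\bigcap\cT$.
Then $\cT$ is representable if and only if for each $T\in\cT$ some finite set
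of formulas is disjoint from $T$ and meets every other member of $\cT$.
\end{corollary}
\begin{proof}
The family is countable, and the stated condition implies both finite
separation and (S). Conversely, let $\cT$ be representable, and let
$T=\Cn(\bigcap\cT\cup\{\vph\})$ belong to $\cT$. Take the set $F$ given by
finite separation for $T$ and $\vph$. Every member of $\cT$ disjoint from $F$
includes $T$, and so equals $T$ by (P2).
\end{proof}

Condition (S) quantifies over subfamilies. The next result shows that such a
quantifier is unavoidable. A criterion built from the relation $\vph\in T$ by
quantifying only over members of the family, formulas and finite sets of
formulas would define a Borel set of sequences of theories.

\begin{theorem}\label{complete}
The set of all sequences $(T_n)\in\Thy^\omega$ such that
$\{T_n\colon n\in\omega\}$ is representable is
$\boldsymbol{\Pi}^1_1$-complete. In particular, it is not Borel.
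\end{theorem}
\begin{proof}
Finite separation is a Borel condition on $(T_n)$. Condition (S) is obtained
from a Borel condition on $(T_n)$ and a set of indices $I\subseteq\omega$ by
universal quantification over $I$. By Theorem~\ref{countable}, our set is
$\boldsymbol{\Pi}^1_1$.

By a tree we mean a nonempty subset of $\omega^{<\omega}$ closed under initial
segments. The trees with no infinite branch form a
$\boldsymbol{\Pi}^1_1$-complete set \cite[27.1]{ke95}. We reduce this set
continuously to ours.

Let $Z=(\omega\times\omega)^{<\omega}=\{t_0,t_1,\ldots\}$, and index the atoms
bijectively as $p_t$, $t\in Z$. Let $K_t$ be the complete theory of the
valuation that makes $p_u$ true exactly when $u\sqsubseteq t$. Write $\pi(t)$
for the sequence of first coordinates of $t$. Given a tree $\tau$, let
$\tau^*=\{t\in Z\colon\pi(t)\in\tau\}$. Put $T_n=K_{t_n}$ if $t_n\in\tau^*$,
and $T_n=K_\emptyset$ otherwise. The sequence $(T_n)$ depends continuously on
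$\tau$. It enumerates the finitely separated family
$\{K_t\colon t\in\tau^*\}$.

Suppose that $\tau$ has no infinite branch. Then neither has $\tau^*$, so every
nonempty $J\subseteq\tau^*$ has a $\sqsubseteq$-maximal element $t$. Among the
theories $K_u$ with $u\in J$, only $K_t$ is disjoint from $\{\neg p_t\}$. Hence
(S) holds.

Suppose that $\tau$ has an infinite branch $x$, and let
$\cG=\{K_t\colon\pi(t)\sqsubseteq x\}$. Let a finite set $F$ be disjoint from
$K_t\in\cG$. The sequence $t$ has infinitely many immediate successors $u$ with
$\pi(u)\sqsubseteq x$. Choose one for which $p_u$ does not occur in $F$. The
valuations defining $K_t$ and $K_u$ differ only at $p_u$, so $K_u$ is a second
member of $\cG$ disjoint from $F$. Hence (S) fails.
\end{proof}

\section{Eliminating extensions}

We now ask which extensions of a default theory can be discarded while all the
others are kept. It is known that one can discard the extensions containing a
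given formula \cite[Theorem 4.1]{mtt}, and any countable set of extensions
\cite{su2}. Theorem~\ref{main} gives the complete answer.

\begin{theorem}\label{elim}
Let $\cT$ be representable and let $\cR\subseteq\cT$. Then $\cT\setminus\cR$ is
representable if and only if $\cR$ is a countable union of sets that are closed
in $\cT$.
\end{theorem}
\begin{proof}
The family $\cT\setminus\cR$ inherits finite separation from $\cT$. Since $\cT$
is $G_\delta$ in $\Thy$, the family $\cT\setminus\cR$ is $G_\delta$ in $\Thy$
if and only if it is $G_\delta$ in $\cT$. This holds if and only if $\cR$ is
$F_\sigma$ in $\cT$. Now apply Theorem~\ref{main}.
\end{proof}

Su's theorem is the case in which the closed sets are singletons. The closed
sets may also have cardinality continuum. For instance, given arbitrary sets of
formulas $X_n$ and $Y_n$, one can discard all extensions that, for some $n$,
include $X_n$ and are disjoint from $Y_n$.

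By \cite[Theorem 4.2]{mtt}, all subfamilies of a representable family are
representable provided that each member contains a formula belonging to no
other member. Such a family is countable, and countability is the exact
condition.

\begin{corollary}
Let $\cT$ be representable. All subfamilies of $\cT$ are representable if and
only if $\cT$ is countable.
\end{corollary}
\begin{proof}
If $\cT$ is countable, apply Theorem~\ref{elim}. Otherwise $\cT$ is an
uncountable Polish space and has cardinality continuum. As observed in
\cite{mtt}, such a family has more subfamilies than there are default theories.
\end{proof}

Even a countable subfamily of a representable family can fail to be
representable. Indeed, the family of all complete consistent theories is
representable by (P4), and it includes the family of Example~\ref{rationals}.

\section{Normal default theories}

For normal default theories, both conditions of Theorem~\ref{main} have to be
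changed. Let $\Dec(\cT)$ be the set of formulas \emph{decided} by $\cT$, that
is, the formulas $\delta$ such that each $T\in\cT$ contains $\delta$ or
$\neg\delta$. We write $\Mod(\vph)$ and $\Mod(T)$ for sets of satisfying
valuations, and put $\Mod(\cT)=\bigcup_{T\in\cT}\Mod(T)$.

By (P3), a family other than $\{\cL\}$ that is representable by a normal
default theory is nonempty and consists of consistent theories. The
construction below develops the tree of conjunctions of literals used in
\cite[Proposition 5.6]{mtt}. We replace atoms by decided formulas and keep only
selected nodes of the tree.

\begin{theorem}\label{normal}
For a nonempty family $\cT$ of consistent theories the following are
equivalent:
\begin{enumerate}
\item[(i)] $\cT$ is representable by a normal default theory;
\item[(ii)] $T=\Cn(T\cap\Dec(\cT))$ for every $T\in\cT$, and $\Mod(\cT)$ is a
$G_\delta$ subset of $2^{\At}$;
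\item[(iii)] $\cT=\ext(N(\Psi),\emptyset)$ for some $\Psi\subseteq\cL$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly, (iii) implies (i). Assume (i). By (P5), $\cT=\ext(N(\Psi),W)$ for some
$\Psi$ and $W$, and $W$ is consistent because the members of $\cT$ are. By
(P4), these members are the theories $\Cn(W\cup\Phi)$ with $\Phi\subseteq\Psi$
maximal consistent with $W$. Such a theory contains $\neg\psi$ for every
$\psi\in\Psi\setminus\Phi$. Thus $W\cup\Psi\subseteq\Dec(\cT)$, which gives the
first part of (ii).

For a valuation $v$, let $\Psi_v$ be the set of formulas in $\Psi$ that are
true in $v$. Then $v\in\Mod(\cT)$ if and only if $v$ satisfies $W$ and $\Psi_v$
is maximal among the subsets of $\Psi$ consistent with $W$. For a model $v$ of
$W$, maximality means that for every $\psi\in\Psi$,
\[
v\models\psi,\quad\mbox{or}\quad W\cup\Phi_0\vdash\neg\psi\
\mbox{ for some finite }\Phi_0\subseteq\Psi_v .
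\]
For each $\psi$ this is an open condition on $v$, and the models of $W$ form a
closed set. Hence $\Mod(\cT)$ is $G_\delta$.

Now assume (ii). Write $\Mod(\cT)=\bigcap_n O_n$, where
$O_0\supseteq O_1\supseteq\cdots$ are open in $2^{\At}$. Let
$\delta_0,\delta_1,\ldots$ enumerate $\Dec(\cT)$. For finite binary sequences
$s$ define
\[
\theta_\emptyset=\top,\qquad
\theta_{s1}=\theta_s\wedge\delta_{|s|},\qquad
\theta_{s0}=\theta_s\wedge\neg\delta_{|s|}.
\]
For $T\in\cT$, define $x_T\in2^\omega$ by letting $x_T(i)=1$ exactly when
$\delta_i\in T$. By (ii),
\begin{equation}\label{axioms}
T=\Cn(\{\theta_s\colon s\sqsubseteq x_T\}).
\end{equation}
Call $s$ \emph{$n$-good} if $|s|\geq n$, $\Mod(\theta_s)\subseteq O_n$, and
$s\sqsubseteq x_T$ for some $T\in\cT$. Let $\Sigma_n$ be the set of
$\sqsubseteq$-minimal $n$-good sequences, and put
\[
\Sigma=\bigcup_n\Sigma_n,\qquad
\Psi=\{\theta_s\colon s\in\Sigma\},\qquad
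B_T=\{s\in\Sigma\colon s\sqsubseteq x_T\}.
\]

Let $T\in\cT$ and $n\in\omega$. Since $\Mod(T)\subseteq O_n$, compactness and
(\ref{axioms}) show that all sufficiently long initial segments of $x_T$ are
$n$-good. The shortest $n$-good initial segment belongs to $\Sigma_n$. Thus
$B_T$ contains arbitrarily long initial segments of $x_T$. It follows that
$B_T$ is a maximal chain in $\Sigma$ and that
\begin{equation}\label{branch}
T=\Cn(\{\theta_s\colon s\in B_T\}).
\end{equation}

Each $\theta_s$ with $s\in\Sigma$ belongs to a member of $\cT$ and so is
consistent. If $s\sqsubseteq t$, then $\theta_t$ implies $\theta_s$. If $s$ and
$t$ are incomparable, then $\theta_s\wedge\theta_t$ is inconsistent. Hence, for
$B\subseteq\Sigma$, the set $\{\theta_s\colon s\in B\}$ is consistent if and
only if $B$ is a chain. By (P4) and (\ref{branch}), it remains to show that
every maximal chain $B$ in $\Sigma$ is of the form $B_T$.

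A finite chain in $\Sigma$ is properly included in some $B_T$, so $B$ is
infinite. Let $x\in2^\omega$ be its union. Each $\Sigma_n$ is an antichain, so
$B$ meets $\Sigma_n$ for infinitely many $n$. Take a model $v$ of
$\{\theta_s\colon s\in B\}$. It lies in $O_n$ for infinitely many $n$, and
therefore it satisfies some $T\in\cT$. Both $x$ and $x_T$ list the truth values
of $\delta_0,\delta_1,\ldots$ under $v$. Hence $x=x_T$ and $B\subseteq B_T$. By
maximality, $B=B_T$. This proves (iii).
\end{proof}

The objective part of a normal default theory was eliminated in
\cite[Theorem 5.4]{mtt} when it is finite and consistent. Finiteness is not
needed.

\begin{corollary}\label{emptyW}
A normal default theory $(D,W)$ is equivalent to a normal default theory
$(D',\emptyset)$ if and only if $W$ is consistent. In that case $D'$ can be
chosen prerequisite-free.
\end{corollary}
\begin{proof}
If $W$ is consistent, use (P3) and Theorem~\ref{normal}. Otherwise $\cL$ is an
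extension of $(D,W)$, while by (P3) every extension of a normal theory
$(D',\emptyset)$ is consistent.
\end{proof}

Su \cite{su1} gave a representable family of pairwise inconsistent theories
that no normal default theory represents. The next example shows that this can
happen even when the first part of (ii) holds. So in Theorem~\ref{normal} the
condition on $\Mod(\cT)$ cannot be replaced by the condition that $\cT$ be
$G_\delta$.

\begin{example}\rm
Split $\At$ into infinite sets $P$ and $\{q_0,q_1,\ldots\}$. Let
$v_0,v_1,\ldots$ list without repetition the valuations of $P$ that make
finitely many atoms true. Let $T_n$ be generated by the $P$-literals true in
$v_n$ and the atoms $q_m$ with $m\neq n$. Put $\cT=\{T_n\colon n\in\omega\}$.
The only member of $\cT$ disjoint from $\{q_n\}$ is $T_n$, so $\cT$ is
representable by Theorem~\ref{countable}.

All $P$-literals are decided by $\cT$. For $m\neq n$, choose a $P$-literal
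$\ell$ true in $v_n$ and false in $v_m$. Then
$\ell\wedge q_m\in T_n\cap\Dec(\cT)$. Hence $T_n=\Cn(T_n\cap\Dec(\cT))$.
However, the valuations in $\Mod(\cT)$ that make every $q_m$ true form a
nonempty, countable, relatively closed set without isolated points. Thus
$\Mod(\cT)$ is not $G_\delta$.
\end{example}

\section{Additional atoms and the Closed World Assumption}

Let $\Delta'$ be a default theory over a denumerable propositional language
$\cL'\supseteq\cL$. We say that $\Delta'$ \emph{semi-represents} the family
$\{S\cap\cL\colon S\in\ext(\Delta')\}$. In the terminology of \cite{mtt},
$\Delta$ is \emph{semi-equivalent} to $\Delta'$ if $\Delta'$ semi-represents
$\ext(\Delta)$. The Closed World Assumption for a set $P$ of atoms is expressed
by the defaults
\[
\cwa=N(\{\neg p\colon p\in P\}).
\]
With additional atoms, finite separation and even non-inclusion cease to be
necessary. The proof codes paths through a tree by extensions, in the spirit of
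\cite{mnr2}.

\begin{theorem}\label{semi}
For a nonempty family $\cT$ of consistent theories in $\cL$ the following are
equivalent:
\begin{enumerate}
\item[(i)] $\cT$ is semi-represented by some default theory;
\item[(ii)] $\cT$ is an analytic subset of $\Thy$;
\item[(iii)] $\cT$ is semi-represented by a default theory $(\cwa,W')$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly, (iii) implies (i). If $\Delta'$ semi-represents $\cT$, then
$\ext(\Delta')$ is a Polish space by Theorem~\ref{main}, applied to $\cL'$. The
map $S\mapsto S\cap\cL$ is continuous, so (i) implies (ii).

Assume (ii), and let $f\colon\omega^\omega\to\Thy$ be continuous with range
$\cT$. For $s\in\omega^{<\omega}$ put
$H_s=\bigcap\{f(x)\colon s\sqsubseteq x\}$. Each set
$\{x\colon\vph\in f(x)\}$ is open, and therefore
\begin{equation}\label{approx}
f(x)=\bigcup_{s\sqsubseteq x}H_s .
\end{equation}
Obtain $\cL'$ by adding a set of new atoms
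$P=\{r_s\colon s\in\omega^{<\omega}\}$, and define
\[
W'=\{r_s\vee r_t\colon s,t\mbox{ are incomparable}\}\ \cup\
   \{r_s\vee\vph\colon s\in\omega^{<\omega},\ \vph\in H_s\}.
\]
For $x\in\omega^\omega$ let $\Phi_x=\{\neg r_s\colon s\sqsubseteq x\}$ and
$\Lambda_x=\Phi_x\cup\{r_s\colon s\not\sqsubseteq x\}$. We claim that, in
$\cL'$,
\begin{equation}\label{same}
\Cn(W'\cup\Phi_x)=\Cn(\Lambda_x\cup f(x)).
\end{equation}
If $s\not\sqsubseteq x$, then $s$ is incomparable with an initial segment of
$x$, so $r_s$ belongs to the left side. By (\ref{approx}), so does every
formula in $f(x)$. In the other direction, of two incomparable sequences at
least one is not an initial segment of $x$, so the formulas of the first kind
in $W'$ follow from $\Lambda_x$. A formula $r_s\vee\vph$ of the second kind
follows from $\Lambda_x$ if $s\not\sqsubseteq x$, and from $f(x)$ otherwise.
This proves (\ref{same}).

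Every valuation of $\At$ extends to a model of $\Lambda_x$. Hence the theory in
(\ref{same}) is consistent, and its intersection with $\cL$ is $f(x)$.

If $\{\neg r_s\colon s\in B\}$ is consistent with $W'$, then $B$ is a chain,
and so this set is included in some $\Phi_x$. The sets $\Phi_x$ are consistent
with $W'$ and pairwise incomparable. They are therefore exactly the maximal
subsets of $\{\neg p\colon p\in P\}$ consistent with $W'$. By (P4), the
extensions of $(\cwa,W')$ are the theories in (\ref{same}), and (iii) follows.
\end{proof}

For example, every nonempty countable family of consistent theories is
semi-represented by the Closed World Assumption. We also obtain
\cite[Theorem 6.1]{mtt} with the hypothesis of normality weakened as far as
possible.

\begin{corollary}
A default theory $\Delta$ is semi-equivalent to a default theory of the form
$(\cwa,W')$ if and only if $\Delta$ has an extension.
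\end{corollary}
\begin{proof}
The condition is necessary by (P3). If $\cL$ is an extension of $\Delta$, it is
the only one by (P2), and we take $W'=\{\bot\}$. In the remaining case
$\ext(\Delta)$ is a nonempty family of consistent theories, semi-represented by
$\Delta$ itself, and Theorem~\ref{semi} applies.
\end{proof}

\section{Conclusions}

Over a denumerable language there are exactly two obstacles to
representability: the failure of finite separation and the failure of the
$G_\delta$ property (Theorem~\ref{main}). This determines which extensions can
be eliminated (Theorem~\ref{elim}) and gives a criterion of optimal logical
complexity for countable families (Theorems~\ref{countable}
and~\ref{complete}).

Normal default theories have a parallel characterization
(Theorem~\ref{normal}), and a consistent objective part adds nothing to their
expressive power (Corollary~\ref{emptyW}). Once additional atoms are allowed,
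they express every nonempty family that arbitrary default theories express
(Theorem~\ref{semi}).

The construction in Theorem~\ref{main} is not effective, and it puts no uniform
bound on the number of justifications in a default. We have not characterized
the families representable by recursive default theories, or those
representable by defaults with at most $k$ justifications for a fixed $k$.

\end{document}
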